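\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\Ddb}{\mathbb D}
\newcommand{\Tdb}{\mathbb T}
\newcommand{\hF}{\tfrac12{\mathfrak F}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}

\title[Order in the closed unit ball]{Polynomial inequalities and order in the closed unit ball of an operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Read proved that an approximately unital operator algebra $A$ is cofinal in any $C^*$-algebra $B$ that it generates: each positive element of the open unit ball of $B$ has a nearly positive contractive majorant in $A$. We replace this inequality by finite systems of noncommutative polynomial inequalities, and use these to pass to the closed unit ball. In particular, every normal or hyponormal contraction $x\in A$ satisfies $|\re x|\le \re a$ for a nearly positive $a\in A$ with $\|1-2a\|\le1$. For commutative $A$ we characterize the contractions with this property. We also show that the closed ball need not be directed when $B$ is commutative. This settles both parts of a question of Blecher and Read. Finally we prove the peak interpolation theorem, with simultaneous control of modulus and numerical range, for which they asked.
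\end{abstract}

\maketitle

\section{Introduction}

By an {\em operator algebra} we mean a norm closed subalgebra $A$ of a $C^*$-algebra. It is {\em approximately unital} if it possesses a contractive approximate identity (cai). Such an algebra may have no nonzero positive elements, and in \cite{BRI,BR,Read} Blecher and Read developed a substitute based on real parts. Put $\re x=\frac12(x+x^*)$, and write $x\preccurlyeq y$ if $\re x\le\re y$. The part of the positive contractions is played by
$$\hF_A=\{a\in A:\|1-2a\|\le1\}=\{a\in A:a^*a\le\re a\}=\{a\in A:aa^*\le\re a\}.$$
Following \cite{BR}, we call an element of $\hF_A$ supplied by a theorem {\em nearly positive} if, for any $\rho>0$ given in advance, it can be chosen with numerical range in the sector $\{re^{i\theta}:r\ge0,\ |\theta|\le\rho\}$. It then lies within $\rho$ of the positive operator $\re a$.

Let $A$ be approximately unital and generate a $C^*$-algebra $B$. We write $\cU_A$ and $\Ball(A)$ for the open and closed unit balls. The main order theorem of Blecher and Read \cite[Theorem 2.1]{BR} provides a nearly positive $a\in\hF_A$ in each of the following situations:
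\begin{itemize}
\item[(a)] with $b\preccurlyeq a$, for a given positive $b\in\cU_B$;
\item[(b)] with $x\preccurlyeq a$ and $y\preccurlyeq a$, for given $x,y\in\cU_A$;
\item[(c)] with $-a\preccurlyeq x\preccurlyeq a$, for a given $x\in\cU_A$.
\end{itemize}
They also show that each of these properties forces an operator algebra to have a cai. There are now versions for classes of Banach algebras \cite{BOZ}, for Jordan operator algebras \cite{BW}, and for real operator algebras \cite{BT}. These enlarge the class of algebras, but keep the linear inequalities and the open ball. Blecher and Read observed that (a) and (b) can fail on the closed ball, and asked whether (b) and (c) hold there if $B$ is commutative (Remark 1 after their theorem). At the end of \cite{BR} they also asked for versions `with positivity', and with prescribed numerical range, of Blecher's noncommutative Bishop theorem \cite[Theorem 3.4]{Bnpi}. We know of no earlier answer to either question.

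Our main result, Theorem \ref{main}, strengthens their theorem in two ways. First, the inequality $a-b\succcurlyeq0$ in (a) may be replaced by any finite system $P(a)\succcurlyeq0$, where the $P$ are polynomials in $a$ and $a^*$ with matrices of multipliers of $B$ as coefficients. No convexity is needed: one checks strict positivity at the scalar $1$, and modulo $B$ at the scalars in $(0,1]$. Second, we reach elements of norm one. For $x$ in a class that we call {\em tame}, and positive $c\in\cU_B$, there is a nearly positive $a\in\hF_A$ with
$$|\re x|+(1-|\re x|)^{\frac12}\,c\,(1-|\re x|)^{\frac12}\preccurlyeq a .$$
The case $x=0$ is (a). All normal, hyponormal and cohyponormal contractions are tame, so (c) holds on the closed ball if $B$ is commutative. If only $A$ is commutative, tameness is exactly the condition for a contraction to satisfy (c), and it can fail. By contrast, (b) fails on the closed ball of a maximal ideal of the disk algebra.

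The paper is arranged as follows. Section 2 contains a lifting theorem from which our existence results are derived. In Section 3 we prove the main theorem, identify tame elements, treat function algebras, and give the two counterexamples. Section 4 answers the interpolation question.

The tools in Section 2 have a long history. Quasicentral approximate identities, and their construction by convexity, are due to Arveson \cite{Arv} and Akemann and Pedersen \cite{AP}; see Arias and Rosenthal \cite{AR} for ideals in nonselfadjoint algebras. Substituting one for the parameter of a path is the idea of the Connes--Higson construction \cite{CH}. In $C^*$-algebras, related arguments were used by Loring and Shulman \cite{LS} to lift norm conditions on homogeneous polynomials, and by Shulman \cite{Sh} to lift homotopies. Exact dominated interpolation by successive approximation goes back to Bishop \cite{Bish}. See also \cite{Roth} for convex constraints in Banach spaces, \cite{CSSW} for numerical ranges, and \cite{Bru} for nonconvex targets in uniform algebras. What we add in Section 2 is that inhomogeneous, nonconvex inequalities can be solved exactly inside a nonselfadjoint algebra, with coefficients from outside it. This freedom is what gives access to the closed ball, where our coefficients will come from $B^{**}$.

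We finish the introduction with notation and the facts that we quote. In a unital $C^*$-algebra, $x\succ0$ means that $\re x\ge\delta1$ for some $\delta>0$; in the zero algebra this is no condition. The numerical range $W(x)$ is the set of values of states at $x$. The multiplier algebra of $B$ is $M(B)$, and $X^{\perp\perp}$ is the weak* closure of a subspace $X$ in the second dual. References to \cite{BR} follow the numbering of the July 2014 preprint.

\begin{itemize}
\item[(F1)] A cai for $A$ is a cai for every $C^*$-algebra generated by $A$ \cite[Section 2.1]{BLM}.
\item[(F2)] If $a\in\hF_A$, then the principal root $a^{1/n}$ lies in $\hF_A$, has numerical range in the sector of half angle $\frac{\pi}{2n}$, and satisfies $a\preccurlyeq a^{1/n}$. See \cite[Section 2]{BRI}, \cite[Proposition 4.7]{BBS} and \cite[Section 1]{BR}.
\item[(F3)] Let $M\subset B(H)$ be a von Neumann algebra, with $s,k\in M$ and $r,h\in M_+$. If $ss^*\le K^2r$, then $s=r^{\frac12}\sigma$ for some $\sigma\in M$ of norm at most $K$ with range in $\overline{rH}$ (Douglas' lemma). Also, $\left[\begin{smallmatrix}r&k\\k^*&h\end{smallmatrix}\right]\ge0$ iff $k=r^{\frac12}vh^{\frac12}$ for a contraction $v\in M$.
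\item[(F4)] Let $A$ be a closed unital subalgebra of a unital $C^*$-algebra $B$. Let $q\in A^{\perp\perp}$ be a projection which is {\em closed}, that is, $1-q$ is the weak* limit of an increasing net in $B_+$. Then $1-q$ is in the weak* closure of $\{x\in A:xq=qx=0\}$. See \cite{Hay} and \cite[Theorem 2.4]{BHN}.
\end{itemize}

\section{Lifting polynomial inequalities}

In this section $C$ is a unital $C^*$-algebra, $J$ is a closed ideal of $C$, and $\pi:C\to C/J$ is the quotient map. The identity $1_J$ of $J^{\perp\perp}$ is a central projection in $C^{**}$. If $D$ is a real linear subspace of $J$, we say that $(C,J,D)$ is {\em admissible} if some bounded net in $D$ converges weak* to $1_J$. This is so if $D$ contains a bounded approximate identity for $J$. The first lemma includes the converse.

\begin{lemma}\label{net}
If $(C,J,D)$ is admissible, then there are a bounded net $(e_\lambda)_{\lambda\in\Lambda}$ in $D$ and positive contractions $h_\lambda\in J$ such that
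$$\|e_\lambda-h_\lambda\|\to0,\qquad\|e_\lambda c-ce_\lambda\|\to0,\qquad\|e_\lambda j-j\|\to0$$
for all $c\in C$ and $j\in J$.
\end{lemma}

\begin{proof}
Let $(u_s)$ be a bounded net in $D$ with weak* limit $1_J$, and let $U$ be its convex hull. A positive cai $(f_t)$ for $J$ also has weak* limit $1_J$. Given finite sets $F\subset C$ and $G\subset J$, consider the tuples
$$\big(u-h,\ (uc-cu)_{c\in F},\ (uj-j)_{j\in G}\big),\qquad u\in U,\quad h\in J,\quad 0\le h\le1 .$$
They form a convex subset of a finite direct sum of copies of $C$. Taking $u=u_s$ and $h=f_t$, and using that $1_J$ is central, we see that $0$ is in the weak closure of this set. By Mazur's theorem there is, for each $\epsilon>0$, such a tuple with all entries of norm less than $\epsilon$. Index these choices by $\lambda=(F,G,\epsilon)$.
\end{proof}

A {\em polynomial over $C$} is a finite sum $P(z)$ of products $c_0z_1c_1\cdots z_mc_m$, where $m\ge0$, each $c_i\in C$, and each $z_i$ is either $z$ or $z^*$. For $x\in C$, the element $\pi(P(x))$ depends only on $\pi(x)$.

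\begin{lemma}\label{seg}
Let $(e_\lambda)$ be as in Lemma {\rm\ref{net}}, let $P$ be a polynomial over $C$, and let $x,v\in C$. Suppose that $P(x)\succ0$, and that $\pi(P(x+tv))\succ0$ for $0\le t\le1$. Then $P(x+(1-e_\lambda)v)\succ0$ for all sufficiently large $\lambda$.
\end{lemma}

\begin{proof}
By compactness there is a $\delta>0$ with $\re P(x)\ge\delta1$, and $\re\pi(P(x+tv))\ge\delta1$ for all $t\in[0,1]$. View $C$ as the constant nets in the $C^*$-algebra of bounded $\Lambda$-indexed nets in $C$, modulo the nets tending to $0$. Let $\kappa$ be the class of $(1-e_\lambda)$. By Lemma \ref{net}, $\kappa$ is a positive contraction commuting with $C$, and $\kappa J=0$.

Let $\varphi$ be an irreducible representation of $C^*(C,\kappa)$. As $\kappa$ is central in this algebra, $\varphi(\kappa)=t1$ for some $t\in[0,1]$. Thus
$$\varphi(\re P(x+\kappa v))=\varphi(\re P(x+tv)).$$
If $t=0$, this dominates $\delta1$ because $\re P(x)$ does. If $t>0$, then $\varphi(J)=0$. So $\varphi|_C$ factors through $\pi$, and we reach the same conclusion. Hence $\re P(x+\kappa v)\ge\delta1$. This says that the negative part of $\re P(x+(1-e_\lambda)v)-\delta1$ tends to $0$ in norm.
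\end{proof}

In the next result no strict inequality is assumed at $t=0$. The applications depend on this.

\begin{theorem}\label{lift}
Let $(C,J,D)$ be admissible, let $\cP$ be a finite set of polynomials over $C$, and let $\gamma:[0,1]\to C$ be continuous. Suppose that for each $P\in\cP$,
$$P(\gamma(1))\succ0,\qquad\text{and}\qquad\pi(P(\gamma(t)))\succ0\quad(0<t\le1).$$
Let $Y\subset J$ be the closed real linear span of $\{e\gamma(t):e\in D,\ 0\le t\le1\}$. Then there exists $g\in\gamma(0)+Y$ with $P(g)\succcurlyeq0$ for all $P\in\cP$.
\end{theorem}

\begin{proof}
Call $x\in C$ a {\em strict solution} of a finite set $\mathcal Q$ of polynomials if $Q(x)\succ0$ for all $Q\in\mathcal Q$.

Claim: suppose that $0<s<t\le1$, and that $\pi(Q(\gamma(r)))\succ0$ for all $r\in[s,t]$ and $Q\in\mathcal Q$. If $\mathcal Q$ has a strict solution in $\gamma(t)+Y$, then it has one in $\gamma(s)+Y$.

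Indeed, the set $\Omega=\{x\in C:\pi(Q(x))\succ0\text{ for all }Q\in\mathcal Q\}$ is open, contains the compact set $\gamma([s,t])$, and satisfies $\Omega+J=\Omega$. Choose $t=r_0>\cdots>r_N=s$ so that each line segment from $\gamma(r_i)$ to $\gamma(r_{i+1})$ lies in $\Omega$. Suppose that $y\in\gamma(r_i)+Y$ is a strict solution, and put $v=\gamma(r_{i+1})-\gamma(r_i)$. The segment from $y$ to $y+v$ lies in $\Omega$. By Lemma \ref{seg}, $y+v-e_\lambda v$ is a strict solution for large $\lambda$, and it belongs to $\gamma(r_{i+1})+Y$. The Claim follows in $N$ steps.

Now choose $1>t_1>t_2>\cdots$ with limit $0$, such that $\|\gamma(r)-\gamma(t_m)\|<2^{-m}$ for $0\le r\le t_m$. Since $\gamma(1)$ is a strict solution of $\cP$, the Claim gives a strict solution $x_1\in\gamma(t_1)+Y$. Given a strict solution $x_m\in\gamma(t_m)+Y$ of $\cP$, set
$$Q_m(z)=4^{-m}1-(z-x_m)^*(z-x_m).$$
Then $Q_m(x_m)\succ0$. Also $\pi(Q_m(\gamma(r)))\succ0$ for $r\le t_m$, because $\pi(x_m)=\pi(\gamma(t_m))$. The Claim, applied to $\cP\cup\{Q_m\}$, yields a strict solution $x_{m+1}\in\gamma(t_{m+1})+Y$ of $\cP$ with $\|x_{m+1}-x_m\|<2^{-m}$. The limit $g$ of $(x_m)$ has the required properties.
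\end{proof}

\section{Order in the closed unit ball}

Throughout this section $A$ is an operator algebra generating a $C^*$-algebra $B$, and $1$ is the identity of $B^{**}$. We call $x\in A$ {\em tame} if there exists $h\in B_+$ with
$$\begin{bmatrix}1-|\re x|&\im x\\ \im x&h\end{bmatrix}\ge0 .$$
This forces $\|\re x\|\le1$. The content of the definition is that $h$ lies in $B$, rather than in its unitization.

It is convenient to rephrase this. Let $(f_t)$ be a positive cai for $B$. By Cohen's factorization theorem,
$$\cL:=\{\ell\in B^{**}:\|\ell-\ell f_t\|\to0\}=\{vb:v\in B^{**},\ b\in B\}.$$
This is a norm closed left ideal of $B^{**}$. If $\|\re x\|\le1$ and $w=1-|\re x|$, then
\begin{equation}\label{tame}
x\text{ is tame}\quad\Longleftrightarrow\quad\im x\in w^{\frac12}\cL .
\end{equation}
Here $w^{\frac12}\cL$ is the set of products, with no closure taken. The forward implication is (F3). Conversely, if $\im x=w^{\frac12}vb$ then we may take $h=\|v\|^2b^*b$, since the matrix above then dominates $[w^{\frac12}\ \ vb]^*[w^{\frac12}\ \ vb]$. Note that every $x\in\cU_A$ is tame, because $w$ is then invertible.

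\begin{theorem}\label{main}
For an operator algebra $A$ generating a $C^*$-algebra $B$, the following are equivalent:
\begin{itemize}
\item[(1)] $A$ is approximately unital.
\item[(2)] Let $n\ge1$, and let $\cP$ be a finite set of polynomials over $M_n(M(B))$. Suppose that each $P\in\cP$ satisfies $P(1)\succ0$, and $P(t1)\succ0$ modulo $M_n(B)$ for $0<t\le1$. Then there is a nearly positive $a\in\cU_A\cap\hF_A$ with $P(a\otimes I_n)\succcurlyeq0$ for all $P\in\cP$.
\item[(3)] If $x\in A$ is tame and $c\in\cU_B$ is positive, then there is a nearly positive $a\in\hF_A$ with
$$|\re x|+(1-|\re x|)^{\frac12}\,c\,(1-|\re x|)^{\frac12}\preccurlyeq a .$$
\item[(4)] If $x\in A$ is tame, then there is a nearly positive $a\in\hF_A$ with $-a\preccurlyeq x\preccurlyeq a$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) \ By (F1) the triple $(M_n(M(B)),M_n(B),A\otimes I_n)$ is admissible. Choose $\theta\in(0,1)$ with $P(\theta1)\succ0$ for all $P\in\cP$, and let $\gamma(t)=t\theta1$. Given $\rho\in(0,\frac\pi2)$, adjoin to $\cP$ the polynomials
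$$z-z^*z,\qquad\theta1-z^*z,\qquad e^{\pm i(\frac\pi2-\rho)}z .$$
These have strictly positive real part at every scalar in $(0,\theta]$. So Theorem \ref{lift} applies, with $Y=A\otimes I_n$, and gives a solution $a\otimes I_n$. The added inequalities say that $a\in\hF_A$, that $\|a\|^2\le\theta$, and that $W(a)$ lies in the sector of half angle $\rho$.

(1) $\Rightarrow$ (3) \ The inequality to be solved need not have a strict solution. We therefore factor out the degenerate weight, and apply Theorem \ref{lift} to what remains.

Let $J=\cL\cap\cL^*$, a $C^*$-subalgebra of $B^{**}$ containing $B$, and let $C=J+\Cdb1$. By (F1) and the description of $\cL$, a cai for $A$ is a cai for $J$. So $(C,J,A)$ is admissible.

Write $x=p+ik$ with $p,k$ selfadjoint, and let $w=1-|p|$. By \eqref{tame} we have $k=w^{\frac12}\ell=\ell^*w^{\frac12}$ for some $\ell\in\cL$. Since $1-w^{\frac12}\in B$, we have $\ell^*=k+\ell^*(1-w^{\frac12})\in\cL$. Thus $\ell\in J$. Put
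$$s=1-x^2=w(1+|p|)+k^2-i(pk+kp)\in1+A,$$
and define three elements of $1+J$ by
\begin{align*}
\sigma&=w^{\frac12}(1+|p|)+\ell k-i(p\ell+\ell p),\\
\tau&=w^{\frac12}(1+|p|)+k\ell^*-i(p\ell^*+\ell^*p),\\
\nu&=1+|p|+\ell\ell^* .
\end{align*}
Then $\nu\ge1$, and since $p$ commutes with $w$,
\begin{equation}\label{fac}
s=w^{\frac12}\sigma=\tau w^{\frac12},\qquad\re s=w^{\frac12}\nu w^{\frac12}.
\end{equation}
Fix $\epsilon\in(0,1)$ with $\epsilon\|\nu\|<1-\|c\|$ and $\epsilon\|\tau\|^2<1$. Consider the following polynomials over $C$:
\begin{align*}
R(z)&=\epsilon\nu+(1-\epsilon)\,\sigma(1-z)\tau,& P_1(z)&=1-c-R(z),\\
G(z)&=\epsilon\tau+(1-\epsilon)\,s(1-z)\tau,& P_2(z)&=R(z)-G(z)^*G(z).
\end{align*}
We have $P_1(1)=1-c-\epsilon\nu\succ0$ and $P_2(1)=\epsilon\nu-\epsilon^2\tau^*\tau\succ0$. If $0<t\le1$, then modulo $J$ both $R(t1)$ and $G(t1)$ equal the scalar $\mu=\epsilon+(1-\epsilon)(1-t)\in(0,1)$. So modulo $J$ we have $P_1(t1)=1-\mu>0$ and $P_2(t1)=\mu-\mu^2>0$. Theorem \ref{lift}, with $\gamma(t)=t1$, gives $y\in A$ such that
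\begin{equation}\label{two}
G(y)^*G(y)\le\re R(y)\le1-c .
\end{equation}

Now let $g=\epsilon s+(1-\epsilon)s(1-y)s\in1+A$. By \eqref{fac} we have $g=G(y)w^{\frac12}$ and $\re g=w^{\frac12}(\re R(y))w^{\frac12}$. Multiplying \eqref{two} on both sides by $w^{\frac12}$ gives
$$g^*g\le\re g\le w^{\frac12}(1-c)w^{\frac12}.$$
The first inequality says that $\|1-2g\|\le1$, so that $a=1-g\in\hF_A$. The second says that $|p|+w^{\frac12}cw^{\frac12}\le\re a$. By (F2) we may replace $a$ by $a^{1/n}$ for large $n$, which makes it nearly positive.

(3) $\Rightarrow$ (4) \ Take $c=0$.

Finally, (2) with $P(z)=z-b$ gives property (a) of the Introduction, and (4) gives property (c). Each implies (1) by \cite[Theorem 2.1]{BR}.
\end{proof}

{\bf Remarks.} 1) \ As an illustration of (2), let $b\in\cU_B$ be positive, let $m\in M(B)$ be invertible, and let $N\ge1$ and $\epsilon>0$. Then a single nearly positive $a\in\hF_A$ satisfies
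$$b\le a^*a,\qquad b\preccurlyeq a^j\ \ (1\le j\le N),\qquad b\preccurlyeq mam^{-1},\qquad\|am-ma\|\le\epsilon .$$

\smallskip

2) \ One cannot weaken $P(1)\succ0$ to $P(1)\succcurlyeq0$, since (a) fails on the closed ball. Nor is it enough to test $t$ near $0$ and $1$. In $A=C_0((0,1])$ consider $z-b$ and $(z-\frac12)^*(z-\frac12)-\frac1{16}$, where $b\ge0$ has norm $\frac34$. A nearly positive majorant of $b$ takes values close to $\frac12$, and so violates the second inequality.

\smallskip

3) \ Unlike the proof in \cite{BR}, ours does not use Read's theorem \cite{Read}. The proofs that (1) implies (2)--(4) need only that $A$ is a closed real subspace of $B$ which is closed under squares and contains a cai for $B$. So they apply also to approximately unital Jordan operator algebras.

\subsection{Tame contractions}

An operator $x$ is {\em seminormal} if $x^*x-xx^*$ is either $\ge0$ or $\le0$.

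\begin{proposition}\label{which}
An element $x\in\Ball(A)$ is tame in each of the following cases:
\begin{itemize}
\item[(1)] $x$ is seminormal in $B$.
\item[(2)] $-a\preccurlyeq x\preccurlyeq a$ for some $a\in\hF_A$ commuting with $x$.
\end{itemize}
In particular, every element of $\hF_A$ is tame.
\end{proposition}

\begin{proof}
Write $x=p+ik$ as before, and set $r=1-p$ and $s=1-x=r-ik$. It suffices to show that $k\in r^{\frac12}\cL$. Indeed, the hypotheses also hold for $-x$, so we will then have $k=(1-p)^{\frac12}\ell_+=(1+p)^{\frac12}\ell_-$ with $\ell_\pm\in\cL$. If $e\in B^{**}$ is the spectral projection of $p$ for $[0,1]$, then
$$k=ek+(1-e)k=(1-|p|)^{\frac12}\big(e\ell_++(1-e)\ell_-\big),$$
and \eqref{tame} applies. Note that $s^*s\le2r$ and $ss^*\le2r$, as $x$ is a contraction.

(1) \ Let $m=x^*x-xx^*=s^*s-ss^*=2i(ks-sk)$. Since $m=\pm|m|$, we have $|m|\le2r$. Also $k^2\le\frac12(s^*s+ss^*)\le2r$. By (F3), each of $s$, $|m|^{\frac12}$ and $k$ lies in $r^{\frac12}B^{**}$. Now
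$$k=ks+kx=sk\pm\tfrac1{2i}\,|m|^{\frac12}|m|^{\frac12}+kx .$$
The right hand factors $k$, $|m|^{\frac12}$ and $x$ lie in $B$. Hence $k\in r^{\frac12}\cL$.

(2) \ Let $g=1-a$, so that $gg^*\le\re g\le r$. By (F3) write $s=r^{\frac12}\sigma$ and $g=r^{\frac12}u$, where $\|u\|\le1$, and $\sigma$ and $u$ have range in the closure of the range of $r$. From $sg=gs$ we get $\sigma g=us$, that is,
$$\sigma-u=\sigma a-ux\in\cL .$$
Next, $1-u^*=a^*-u^*(1-r^{\frac12})\in\cL$. Since $u$ is a contraction, $(1-u)^*(1-u)\le2\re(1-u^*)$. Thus
$$\|(1-u)(1-f_t)\|^2\le2\|(1-u^*)(1-f_t)\|\to0,$$
and $1-u\in\cL$. It follows that $\sigma-r^{\frac12}=(\sigma-u)-(1-u)+(1-r^{\frac12})\in\cL$. Therefore $-ik=s-r=r^{\frac12}(\sigma-r^{\frac12})\in r^{\frac12}\cL$.

For the last assertion take $a=x$ in (2).
\end{proof}

Together with Theorem \ref{main} this gives:

\begin{corollary}\label{ball}
Let $A$ be approximately unital and $x\in\Ball(A)$.
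\begin{itemize}
\item[(1)] If $x$ is seminormal, and in particular if $B$ is commutative, then there is a nearly positive $a\in\hF_A$ with $|\re x|\le\re a$. Hence $-a\preccurlyeq x\preccurlyeq a$.
\item[(2)] If $A$ is commutative, then $-a\preccurlyeq x\preccurlyeq a$ for some $a\in\hF_A$ iff $x$ is tame. In that case $a$ can be chosen as in {\rm(1)}.
\end{itemize}
\end{corollary}

\subsection{Function algebras}

When $B$ is commutative, the existence of a contractive majorant need only be checked up to a constant.

\begin{corollary}\label{fun}
Suppose that $A$ is approximately unital, that $B$ is commutative, and that $b\in B$ is selfadjoint. The following are equivalent:
\begin{itemize}
\item[(i)] $b\preccurlyeq a$ for a nearly positive $a\in\hF_A$.
\item[(ii)] $b\preccurlyeq a$ for some $a\in\Ball(A)$.
\item[(iii)] $1-\re x\le M(1-b)$ for some $x\in\Ball(A)$ and some constant $M\ge1$.
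\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Assume (iii), and view $B$ as an algebra of functions. Let $w=1-|\re x|$ and $c=\min\{|b|,1-\frac1M\}\in\cU_B$. Where $c=|b|$ we have $w(1-c)\le1-|b|\le1-b$. Elsewhere $w(1-c)=w/M\le1-b$. So $b\le|\re x|+wc$. Since $x$ is tame by Proposition \ref{which}, Theorem \ref{main} (3) gives (i).
\end{proof}

For positive $b$, the case $x=0$ of (iii) is precisely the hypothesis $\|b\|<1$ of \cite{BR}.

\subsection{Two counterexamples}

Corollary \ref{ball} (1) answers the question of Blecher and Read about (c) affirmatively. Their question about (b) has the opposite answer.

\begin{proposition}\label{ex1}
In the approximately unital algebra $A=\{f\in A(\Ddb):f(1)=0\}$ there are $x,y\in\hF_A$ with no common majorant in $\Ball(A)$.
\end{proposition}

\begin{proof}
By a conformal map, we regard $A$ as the continuous functions on the closed upper half plane which are analytic inside and vanish at $\infty$. For $j\ge1$ let $\alpha_j=2^{-j}$ and $\beta_j=2^{-j}+2^{-5j}$. With $(p_j)$ either of these two sequences, define
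$$U(z)=1+\Big(\frac iz\Big)^{\frac12}+\sum_{j=1}^\infty\frac{2^{-j}\,i}{z-p_j}.$$
The terms of the series have nonnegative real part, so $\re U(z)\ge1+(2|z|)^{-\frac12}$. Thus $|U|\to\infty$ at $0$, as it does at each $p_j$, while $U\to1$ at $\infty$. Hence $u=1/U$ extends continuously to the closed half plane, vanishes at each $p_j$, and satisfies $|u|^2\le\re u$. So $1-u\in\hF_A$. Let $x$ and $y$ be the functions $1-u$ obtained from $(\alpha_j)$ and $(\beta_j)$ respectively.

Let $\alpha_j<t<\beta_j$. For $k\ne j$ we have $|t-p_k|\ge\frac38\,2^{-j}$. So the terms of $U(t)$ other than the $j$th term of the series have total modulus at most $1+2^{j/2}+\frac83\,2^j\le2^{j+2}$. The $j$th term is purely imaginary, of modulus $2^{-j}/|t-p_j|\ge2^{4j}\ge2^{j+3}$. Therefore $\re U(t)\le2^{j+2}$ and $|U(t)|\ge2^{-j-1}/|t-p_j|$, so that
\begin{equation}\label{est}
\re u(t)=\frac{\re U(t)}{|U(t)|^2}\le2^{3j+4}(t-p_j)^2 .
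\end{equation}

Suppose that $a\in\Ball(A)$ majorizes $x$ and $y$, and let $g=1-a$. Since $|g|^2\le2\re g$, we have $g(\alpha_j)=g(\beta_j)=0$. Taking the geometric mean of the two estimates \eqref{est},
$$0\le\re g(t)\le2^{3j+4}(t-\alpha_j)(\beta_j-t),\qquad\alpha_j<t<\beta_j .$$
Integrate $g(z)/((z-\alpha_j)(z-\beta_j))$ around a large upper half disk, indented at $\alpha_j$ and $\beta_j$. The integral over the large arc tends to $0$ since $g$ is bounded. Those over the small arcs tend to $0$ since $g$ vanishes at their centers. Taking real parts and using monotone convergence, we obtain
$$\int_{\Rdb\setminus[\alpha_j,\beta_j]}\frac{\re g(t)\,dt}{(t-\alpha_j)(t-\beta_j)}=\int_{\alpha_j}^{\beta_j}\frac{\re g(t)\,dt}{(t-\alpha_j)(\beta_j-t)}\le2^{4-2j}.$$
The left side is at least $\int_1^\infty t^{-2}\re g(t)\,dt$, which is positive because $g\to1$ at $\infty$. For large $j$ this is a contradiction.
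\end{proof}

Next we show that some condition on $x$ is needed in Corollary \ref{ball} (1), even if $A$ is commutative.

\begin{proposition}\label{ex2}
There are a commutative approximately unital operator algebra $A\subset C([\frac12,1],M_3)$, and $x\in\Ball(A)$, such that no $a\in\Ball(A)$ satisfies $-a\preccurlyeq x\preccurlyeq a$.
\end{proposition}

\begin{proof}
Let $\xi_0,\xi_1,\xi_2$ be an orthonormal basis of $\Cdb^3$. For $t\in[\frac12,1]$ define a partial isometry $x(t)$ by
$$x(t)\xi_0=0,\qquad x(t)\xi_1=\xi_2,\qquad x(t)\xi_2=t\xi_1+\sqrt{1-t^2}\,\xi_0 .$$
Then $x(t)^3=t\,x(t)$, so that
$$A=\{\alpha1+\beta x+\kappa x^2:\alpha,\beta,\kappa\in C([\tfrac12,1]),\ \alpha(1)=0\}$$
is a commutative algebra. If $a=\alpha1+\beta x+\kappa x^2$ and $\mu=\alpha+t\kappa$, then
\begin{equation}\label{ent}
a\xi_0=\alpha\xi_0,\qquad a\xi_1=\mu\xi_1+\beta\xi_2+\kappa\sqrt{1-t^2}\,\xi_0,\qquad\langle a\xi_2,\xi_2\rangle=\mu .
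\end{equation}
Thus $\alpha,\beta,\mu$, and hence $\kappa$, depend continuously on $a$. So $A$ is closed.

The element $f=x^2/t$ satisfies $fx=x$ and $\|f(t)\|\le1/t$. For $n\ge2$ choose continuous functions $0\le\phi_n\le1$ supported in $[1-\frac1n,1]$, with $\phi_n(1)=1$. Let $e_n=(1-\phi_n)1+\phi_nf\in A$. Then $a-ae_n=\phi_n\alpha(1-f)\to0$ for $a\in A$, and $\|e_n\|\le(1-\frac1n)^{-1}$. Hence $((1-\frac1n)e_n)$ is a cai for $A$.

Suppose that $a\in\Ball(A)$ and $\pm x\preccurlyeq a$. For $\eta_\pm=(\xi_1\pm\xi_2)/\sqrt2$ we have $\langle x\eta_\pm,\eta_\pm\rangle=\pm\frac{1+t}2$. So
$$2\re\mu=\re\langle a\eta_+,\eta_+\rangle+\re\langle a\eta_-,\eta_-\rangle\ge1+t .$$
At $t=1$ this gives $|\kappa(1)|\ge1$. On the other hand, \eqref{ent} and $\|a\xi_1\|\le1$ give
$$|\kappa(t)|^2(1-t^2)\le1-\frac{(1+t)^2}4=\frac{(1-t)(3+t)}4 .$$
Dividing by $1-t$ and letting $t\to1$, we get $|\kappa(1)|^2\le\frac12$, a contradiction.
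\end{proof}

\section{Peak interpolation with domination and positivity}

In this section $A$ is any closed subalgebra of a unital $C^*$-algebra $B$, and $A^1=A+\Cdb1_B$. We fix a nonzero closed projection $q\in B^{**}$ lying in $(A^1)^{\perp\perp}$. Blecher \cite[Theorem 3.4]{Bnpi} proved that if $b\in A$ and an invertible $d\in B_+$ commute with $q$, and $b^*bq\le dq$, then some $g\in A$ satisfies $gq=qg=bq$ and $g^*g\le d$. See \cite{B22,BC} for later developments. Theorems 4.10 and 4.12 of \cite{BR} concern the additional requirements $g\in\hF_A$ and $W(g)\subset E$, in the case $d=1$. Their method does not extend to general $d$, because the quotient that arises is not an algebra. For us $d$ is just a coefficient.

As in \cite{B22} we work in the $C^*$-algebra $B_q=\{c\in B:cq=qc\}$. Let $J_q$ be the kernel of the $*$-homomorphism $c\mapsto cq$ on $B_q$. For a compact space $K$, we view $B_q$ inside $C(K,M_n(B_q))$ as the constant functions $c\otimes I_n$. An element $c$ of this larger algebra satisfies $c\succ0$ {\em on $q$} if $(\re c)q\ge\delta q$ for some $\delta>0$, where we write $q$ for $q\otimes I_n$.

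\begin{theorem}\label{interp}
Let $\cP$ be a finite set of polynomials over $C(K,M_n(B_q))$. Let $\gamma:[0,1]\to A^1\cap B_q$ be continuous, with $b=\gamma(0)\in A$. Assume either that $\gamma$ takes values in $A$, or that $1-q\in A^{\perp\perp}$. Suppose that each $P\in\cP$ satisfies $P(\gamma(1))\succ0$, and $P(\gamma(t))\succ0$ on $q$ for $0<t\le1$. Then there exists $g\in A$ with $gq=qg=bq$, and $P(g)\succcurlyeq0$ for all $P\in\cP$.
\end{theorem}

\begin{proof}
Let $D=A^1\cap J_q$. By (F4), $1-q\in D^{\perp\perp}\subset J_q^{\perp\perp}$, and so $1-q$ is the identity of $J_q^{\perp\perp}$. By Goldstine's theorem $(B_q,J_q,D)$ is admissible. Lemma \ref{net} shows that $D$ contains a bounded approximate identity for $J_q$, and hence for $J=C(K,M_n(J_q))$. Thus $(C(K,M_n(B_q)),J,D)$ is admissible. Since $J$ is the kernel of multiplication by $q$, we have $c\succ0$ on $q$ iff $c\succ0$ modulo $J$.

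Theorem \ref{lift} now gives a solution $g\in b+Y$, and it remains to see that $Y\subset A\cap J_q$. Let $e\in D$. Certainly $e\gamma(t)\in J_q$. If $\gamma(t)\in A$ then $e\gamma(t)\in A$. If $1-q\in A^{\perp\perp}$, then $e=(1-q)e\in A^{\perp\perp}\cap B=A$, and again $e\gamma(t)\in A$.
\end{proof}

The following contains both versions of Blecher's theorem requested in \cite{BR}.

\begin{theorem}\label{tietze} {\rm(A noncommutative Bishop--Tietze theorem)} \
Suppose that $b\in A$ and an invertible $d\in B_+$ commute with $q$, and that $b^*bq\le dq$. Let $E\subset\Cdb$ be a compact convex set with nonempty interior, containing the numerical range of $bq$ in $qB^{**}q$. Assume one of the following:
\begin{itemize}
\item[(i)] $1-q\in A^{\perp\perp}$ (which is automatic if $1_B\in A$), and $|\lambda|^2\|d^{-1}\|<1$ for some $\lambda\in E$.
\item[(ii)] $0$ is an interior point of $E$.
\item[(iii)] $A$ is approximately unital, $A^1$ generates $B$, and $0\in E$.
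\end{itemize}
Then there exists $g\in A$ with
$$gq=qg=bq,\qquad g^*g\le d,\qquad W(g)\subset E .$$
If in addition $\|(1-2b)q\|\le1$ and $E\subset\{\mu:|1-2\mu|\le1\}$, then $g$ may also be chosen in $\hF_A$.
\end{theorem}

\begin{proof}
In case (i) we may move $\lambda$ slightly, so that it is interior to $E$. In case (ii) let $\lambda=0$. Put $\gamma(t)=(1-t)b+t\lambda1$. Let $h(\omega)=\max_{\mu\in E}\re(\bar\omega\mu)$ for $\omega\in\Tdb$, and consider the polynomials
$$P_1(z)=d-z^*z,\qquad P_2(z)=h(\omega)1-\bar\omega z$$
over $C(\Tdb,B_q)$. Under the additional hypothesis include also $P_3(z)=z-z^*z$. Since $E$ is the intersection of its supporting half planes, $P_2(g)\succcurlyeq0$ iff $W(g)\subset E$.

Each of these polynomials satisfies $P(\lambda1)\succ0$ and $(\re P(b))q\ge0$. The map $z\mapsto z^*z$ is convex, so
$$\re P(\gamma(t))\ge(1-t)\re P(b)+t\re P(\lambda1).$$
Hence $P(\gamma(t))\succ0$ on $q$ for $t>0$, and Theorem \ref{interp} supplies $g$.

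We reduce (iii) to (i). By (F1), the identity $e$ of $A^{\perp\perp}$ is the central support projection of the ideal $C^*(A)$ of $B$. The $C^*$-algebra $J_q\cap C^*(A)$ contains $J_qC^*(A)J_q$, so the identity of its weak* closure is $e(1-q)$. Therefore
$$q'=1-e(1-q)=q+(1-e)(1-q)$$
is a closed projection. It commutes with $b$ and $d$, and $1-q'\in A^{\perp\perp}$. As $b(1-e)=0$ and $0\in E$, the hypotheses on $b$ remain true with $q'$ in place of $q$. Case (i), with $\lambda=0$, gives $g$ with $gq'=q'g=bq'$ and the required inequalities. Multiplying by $q$ completes the proof.
\end{proof}

{\bf Remarks.} 1) \ The condition on $\lambda$ in (i) is necessary, apart from its strictness. Indeed, if $g$ exists and $\varphi$ is a state with $\varphi(d)=\|d^{-1}\|^{-1}$, then $\lambda=\varphi(g)\in E$ and $|\lambda|^2\le\varphi(d)$. Case (ii), with $E$ a large disk, is \cite[Theorem 3.4]{Bnpi}.

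\smallskip

2) \ For general $A$ it is not enough that $0\in E$, even if $d=1$. The algebra $\{f\in A(\Ddb):f(0)=0\}$ has no nonzero element with nonnegative real part, as is noted in \cite[Section 4]{BR}. So the conclusion fails for $b(z)=z$, with $q$ the characteristic function of $\{1\}$ and $E=\{\mu:|1-2\mu|\le1\}$. The same example shows that a hypothesis such as $1-q\in A^{\perp\perp}$ must be added to the preprint statements of \cite[Theorems 4.10 and 4.12]{BR}.

\smallskip

3) \ Theorem \ref{interp} also allows nonconvex conditions. Suppose that $1_B\in A$ and $b=e^y$, where $y\in A\cap B_q$ and $yq$ is skew-adjoint. Given $\epsilon>0$, take $\gamma(t)=(1-\eta t)e^{(1-t)y}$ with $\eta>0$ small. We obtain $g\in\Ball(A)$ with $gq=qg=bq$, such that both $g^*g$ and $gg^*$ dominate $(1-\epsilon)1$.

\begin{thebibliography}{99}

\bibitem{AP} C. A. Akemann and G. K. Pedersen, {\em Ideal perturbations of elements in $C^*$-algebras,} Math. Scand. {\bf 41} (1977), 117--139.

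\bibitem{AR} A. Arias and H. P. Rosenthal, {\em $M$-complete approximate identities in operator spaces,} Studia Math. {\bf 141} (2000), 143--200.

\bibitem{Arv} W. Arveson, {\em Notes on extensions of $C^*$-algebras,} Duke Math. J. {\bf 44} (1977), 329--355.

\bibitem{BBS} C. A. Bearden, D. P. Blecher and S. Sharma, {\em On positivity and roots in operator algebras,} Integral Equations Operator Theory {\bf 79} (2014), 555--566.

\bibitem{Bish} E. Bishop, {\em A general Rudin--Carleson theorem,} Proc. Amer. Math. Soc. {\bf 13} (1962), 140--143.

\bibitem{Bnpi} D. P. Blecher, {\em Noncommutative peak interpolation revisited,} Bull. London Math. Soc. {\bf 45} (2013), 1100--1106.

\bibitem{B22} D. P. Blecher, {\em A noncommutative Bishop peak interpolation-set theorem,} arXiv:2209.06163.

\bibitem{BC} D. P. Blecher and R. Clou\^atre, {\em Null projections and noncommutative function theory in operator algebras,} arXiv:2404.04788.

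\bibitem{BHN} D. P. Blecher, D. M. Hay and M. Neal, {\em Hereditary subalgebras of operator algebras,} J. Operator Theory {\bf 59} (2008), 333--357.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their modules---an operator space approach,} Oxford Univ. Press, Oxford, 2004.

\bibitem{BOZ} D. P. Blecher and N. Ozawa, {\em Real positivity and approximate identities in Banach algebras,} Pacific J. Math. {\bf 277} (2015), 1--59.

\bibitem{BRI} D. P. Blecher and C. J. Read, {\em Operator algebras with contractive approximate identities,} J. Funct. Anal. {\bf 261} (2011), 188--217.

\bibitem{BR} D. P. Blecher and C. J. Read, {\em Order theory and interpolation in operator algebras,} Studia Math. {\bf 225} (2014), 61--95; arXiv:1407.1356.

\bibitem{BT} D. P. Blecher and W. Tepsan, {\em Real operator algebras and real positive maps,} arXiv:2007.12259.

\bibitem{BW} D. P. Blecher and Z. Wang, {\em Jordan operator algebras: basic theory,} arXiv:1705.00245.

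\bibitem{Bru} A. Brudnyi, {\em On nonlinear Rudin--Carleson type theorems,} Studia Math. {\bf 266} (2022), 209--224.

\bibitem{CSSW} C. K. Chui, P. W. Smith, R. R. Smith and J. D. Ward, {\em $L$-ideals and numerical range preservation,} Illinois J. Math. {\bf 21} (1977), 365--373.

\bibitem{CH} A. Connes and N. Higson, {\em D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante,} C. R. Acad. Sci. Paris S\'er. I Math. {\bf 311} (1990), 101--106.

\bibitem{Hay} D. M. Hay, {\em Closed projections and peak interpolation for operator algebras,} Integral Equations Operator Theory {\bf 57} (2007), 491--512.

\bibitem{LS} T. A. Loring and T. Shulman, {\em Noncommutative semialgebraic sets and associated lifting problems,} Trans. Amer. Math. Soc. {\bf 364} (2012), 721--744.

\bibitem{Read} C. J. Read, {\em On the quest for positivity in operator algebras,} J. Math. Anal. Appl. {\bf 381} (2011), 202--214.

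\bibitem{Roth} W. Roth, {\em A general Rudin--Carlson theorem in Banach-spaces,} Pacific J. Math. {\bf 73} (1977), no. 1.

\bibitem{Sh} T. Shulman, {\em Homotopy lifting, asymptotic homomorphisms, and traces,} arXiv:2508.00125.

\end{thebibliography}

\end{document}
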